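\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{A Complete Asymptotic Expansion\\ for the Number of $k$-SAT Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $k\ge2$, the number of Boolean functions of $n$ variables definable by
$k$-SAT formulae is known to be $(1+o(1))2^{n+\binom nk}$. We replace the factor
$1+o(1)$ by an explicit series that is accurate to within $2^{-\Omega(n^2)}$.
For $k=2$ we also find, for every $t$ up to a constant times $n$, the asymptotic
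number of functions from which $t$ variables must be deleted to leave a unate function.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ Boolean variables, and identify an assignment with its set of
true variables. A \emph{$k$-clause} is a pair $(P,B)$ of disjoint subsets of $V$ with
$|P|+|B|=k$. It stands for $\bigvee_{p\in P}\bar p\vee\bigvee_{b\in B}b$, so the
assignment $A$ violates it exactly when $P\sub A$ and $A\cap B=\emptyset$. A
\emph{$k$-SAT formula} is a (possibly empty) set of $k$-clauses. The \emph{$k$-SAT
function} that it defines will be identified with its set $X$ of solutions. The
\emph{flips} of $X$ are the functions $X\triangle Z=\{A\triangle Z:A\in X\}$, $Z\sub V$,
and $X$ is \emph{unate} if one of its flips is closed under taking subsets.

Write $G_k(n)$ for the number of $k$-SAT functions on $V$. Call a clause \emph{plain}
if $B=\emptyset$. Formulae of plain clauses and their flips give
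$(1-o(1))2^{n+\binom nk}$ unate functions, and for fixed $k\ge2$ it is known that
\begin{equation}\label{known}
G_k(n)=(1+o(1))2^{n+\binom nk}.
\end{equation}
The problem goes back to Bollob\'as, Brightwell and Leader \cite{BBL}. The case $k=2$
of (\ref{known}) was proved by Allen \cite{Allen} and, without the regularity lemma, by
Ilinca and Kahn \cite{IK2}, who also settled $k=3$ \cite{IK3}. Dong, Mani and Zhao
\cite{DMZ} treated $k=4$, and the general case is due to Balogh, Dong, Lidick\'y, Mani
and Zhao \cite{BDLMZ}. For $k=2$, Allen also identified the next largest class of
functions, and showed that for $t<n^{1/4}$ fewer than $2^{n+\binom n2-tn}$ functions
cannot be made unate by removing $25t$ variables. For $k\ge3$ we know of no earlier
determination of the second term in (\ref{known}).

Here we find the terms of all exponential orders, for every $k$. They are indexed by
the following objects. A \emph{core} $\Delta$ assigns to each $(k-1)$-set $S\sub V$
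either a set $\Delta(S)$ with $S\sub\Delta(S)\sub V$, or the symbol $\infty$, in which
case $S$ is \emph{dead}. We require that if $S$ is live and $S'\sub\Delta(S)$ is a
$(k-1)$-set, then $S'$ is live and $\Delta(S')\sub\Delta(S)$. One should think of
$\Delta(S)$ as the least solution containing $S$. Call $S$ a \emph{defect} if
$\Delta(S)\ne S$. The \emph{support} $M$ of $\Delta$ is the union of the dead sets and
of the sets $\Delta(S)$ for live defects $S$, and $m=|M|$.

A family of $(k-1)$-sets is \emph{closed} if it includes every dead set, and includes
a live $S$ whenever it includes some $S'\sub\Delta(S)$. For $A\sub V$, let $\overline A$
be the least superset of $A$ whose $(k-1)$-subsets $S$ are all live and satisfy
$\Delta(S)\sub\overline A$; put $\overline A=\infty$ if there is no such set. A
$k$-graph is \emph{admissible} if
\begin{enumerate}
\item[(A1)] a $k$-set $T$ of its vertices is an edge whenever $\overline T=\infty$ or
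$\overline T$ contains an edge, and
\item[(A2)] for live $S$, the set $\Delta(S)$ contains no edge.
\end{enumerate}
Let $\alpha(\Delta)$ be the fraction of $k$-graphs on $M$ that are admissible, and
$\beta(\Delta)$ the fraction of families of $(k-1)$-subsets of $M$ that are closed.
These dyadic rationals depend only on the restriction of $\Delta$ to $M$, and not on
$n$. For $k\ge3$ put
\[
w(\Delta)=\alpha(\Delta)\,\beta(\Delta)^{n-m}.
\]
For $k=2$ this weight needs a correction, which for a fixed restriction to $M$ has size
at most $n^{O(1)}2^{-n}$; the exact definition of $w(\Delta)$ in that case is
(\ref{w2}).

\begin{thm}\label{main}
For every $k\ge2$ and $\eta>0$ there is $\delta>0$ such that, for all large $n$ and all
$\lambda$ with $2^{-\delta n}\le\lambda\le3/4$,
\[
\Bigl|\,\frac{G_k(n)}{2^{n+\binom nk}}-\sum_{\Delta:\ \beta(\Delta)>\lambda}w(\Delta)\Bigr|
\le\lambda^{(1-\eta)n}.
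\]
\end{thm}

For $\lambda=3/4$ only the core without defects appears, and we recover (\ref{known}).
For $\lambda=2^{-\delta n}$ the relative error is $2^{-\Omega(n^2)}$. The series begins
as follows.

\begin{cor}\label{explicit}
{\rm(a)} For $k=2$,
\begin{multline*}
\frac{G_2(n)}{2^{\binom{n+1}2}}=1+\binom n2\Bigl(\frac34\Bigr)^{n-2}
+\frac98\binom n3\Bigl(\frac58\Bigr)^{n-3}\\
+\frac{27}{16}\binom n4\Bigl(\frac9{16}\Bigr)^{n-4}
+O\Bigl(n^5\Bigl(\frac{17}{32}\Bigr)^n\Bigr).
\end{multline*}
{\rm(b)} For $k\ge3$, with $\sigma_k=\frac14+2^{-k}+2^{1-2k}<\frac12$,
\begin{multline*}
\frac{G_k(n)}{2^{n+\binom nk}}=1+\sum_{m=k}^n\binom nm\binom m{k-1}2^{-\binom mk}
\Bigl(\frac12+2^{-\binom m{k-1}}\Bigr)^{n-m}\\
+\binom n{k-1}2^{k-1-n}+O\bigl((\sigma_k+o(1))^n\bigr).
\end{multline*}
In particular, for every $k\ge2$ the term $o(1)$ in {\rm(\ref{known})} is asymptotic to
$\frac k2\binom nk(\frac12+2^{-k})^{n-k}$.
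\end{cor}

Our second theorem concerns $\kappa(X)$, the least number of variables whose deletion
makes $X$ unate. (To delete variables is to project $X$ onto the others.)

\begin{thm}\label{far}
There is $\delta>0$ such that, uniformly for $0\le t\le\delta n$, the number of 2-SAT
functions with $\kappa\ge t$ is
\[
\bigl(1+O(2^{-\delta n})\bigr)\,2^n\,\frac{n!}{t!\,(n-2t)!}\;
2^{\binom{n-2t}2}\,3^{t(n-2t)}\,6^{\binom t2}.
\]
\end{thm}

The case $t=0$ is the main theorem of \cite{Allen,IK2}. For $1\le t=o(n)$ the proportion
of such functions is $(3/4)^{(1+o(1))tn}$. So the range $n^{1/4}$ in Allen's bound extends
to $o(n)$, and the correct constant in place of $25$ is $1/\log_2(4/3)=2.409\ldots$.

Complete expansions are known for the number of satisfiable 2-SAT \emph{formulae}
\cite{DN}, where generating functions are available; see also the recent expansion for
partial orders in \cite{Posets}. Our main task is to bound the tail of the series.
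Section~\ref{Scores} counts the functions with a given core. Section~\ref{Snear} shows
that almost all functions are roughly unate; this step follows \cite{BDLMZ} and uses the
Tur\'an theorem proved there. The main new estimate is Lemma~\ref{fewN} in
Section~\ref{Ssparse}. It says that the non-plain part of a formula can be described with
far fewer bits than it removes from the plain part. Theorems~\ref{main} and~\ref{far} are
proved in Sections~\ref{Smain} and~\ref{Sfar}, and Section~\ref{Squest} has two
questions.

\medskip\noindent
\emph{Usage.} Throughout, $k$ is fixed, $n$ is large, $D=\binom nk$, and logarithms are
binary. Constants in $O(\cdot)$ depend only on $k$ unless we say otherwise; those in
$\Omega(\cdot)$ may also depend on other fixed parameters. We write $\varphi(\eps)$ for
any quantity that depends only on $k$ and $\eps$ and tends to $0$ with $\eps$. Thus a set
of size $O(s)$ has at most $2^{\varphi(\eps)s}$ subsets of size $O(\eps s)$. We write
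$S+x$ and $S-x$ for $S\cup\{x\}$ and $S\sm\{x\}$, and ignore immaterial roundings.

\section{Reduction to cores}\label{Scores}

For a $k$-SAT function $X$, let $H=H(X)$ be the $k$-graph of those $k$-sets that lie in
no solution. Call $X$ \emph{Horn} if it is defined by $k$-clauses with $|B|\le1$. Such
an $X$ is closed under intersection and contains all sets of size at most $k-2$. Its
core is defined by letting $\Delta(S)$ be the least solution containing $S$, or $\infty$
if there is none.

\begin{lemma}\label{count}
The map $X\mapsto H(X)$ is a bijection from the Horn functions with core $\Delta$ to the
admissible $k$-graphs on $V$. There are $\alpha(\Delta)\beta(\Delta)^{n-m}2^D$ of these.
\end{lemma}

\begin{proof}
If $X$ is Horn with core $\Delta$, then $H=H(X)$ is admissible and
\begin{equation}\label{XH}
X=\{A:\ \overline A=A\text{ and $A$ contains no edge of }H\}.
\end{equation}
Indeed, each clause of a Horn formula for $X$ is either $(T,\emptyset)$ with $T\in H$, or
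$(S,\{x\})$ with $S$ dead or $x\in\Delta(S)$.

Conversely, let $H$ be admissible and define $X$ by (\ref{XH}). Then $X$ is defined by
the plain clauses given by $H$, the clauses $(S,\{x\})$ with $x\in\Delta(S)\sm S$, and
one clause $(S,\{x\})$ for each dead $S$ (note that then $S+x\in H$). By (A2) its core is
$\Delta$. By (A1), $\overline T$ is a solution for each $k$-set $T\notin H$, so $H(X)=H$.

For the count, note that a $k$-set with at least two vertices outside $M$ is its own
closure and lies in the closure of no other $k$-set. If $S\sub M$ and $y\notin M$, then
$\overline{S+y}$ is $\Delta(S)+y$, or $\infty$ if $S$ is dead. So $H$ is admissible if
and only if $H[M]$ is admissible and $\{S\sub M:S+y\in H\}$ is closed for each
$y\notin M$. These conditions involve disjoint families of $k$-sets.
\end{proof}

The support may be all of $V$, so Lemma~\ref{count} does not by itself show that a core
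with small $\beta$ has small weight. To see this, preorder the $(k-1)$-sets by putting
$S'\preceq S$ if $S$ is dead or $S'\sub\Delta(S)$. For a family $\cQ$ of $(k-1)$-sets,
call a subfamily \emph{closed in $\cQ$} if it is an up-set of $\cQ$ that includes the
dead members of $\cQ$. Let $\beta(\cQ)$ be the fraction of subfamilies that are closed in
$\cQ$. Then $\beta(\Delta)\le\beta(\cQ)$, and $\beta(\cQ\cup\cQ')\le\beta(\cQ)\beta(\cQ')$
for disjoint $\cQ,\cQ'$.

A \emph{block} is a single dead set or a pair of distinct comparable sets; it has
$\beta\le3/4$. Fix a maximal collection of disjoint blocks, and let $\cK=\cK(\Delta)$ be
the family of sets in these blocks. Then
\begin{equation}\label{blocks}
\beta(\Delta)\le(3/4)^{|\cK|/2}\le2^{-|\cK|/5}.
\end{equation}

\begin{lemma}\label{trim}
For each $\eta\in(0,1)$ there is $\delta>0$ such that, if $2^{-\delta n}\le\lambda\le3/4$
and $\beta(\Delta)\le\lambda$, then at most $\lambda^{(1-\eta)n}2^D$ Horn functions have
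core $\Delta$.
\end{lemma}

\begin{proof}
Put $\ell=\log(1/\lambda)$ and $\xi=\eta/3$. It is enough to find $\cQ$ with
$|\cQ|\le C\ell$ and $\beta(\cQ)\le\lambda^{1-2\xi}$, where $C=C(\eta)$. For if $H$ is
admissible, then $\{S\in\cQ:S+y\in H\}$ is closed in $\cQ$ for each
$y\notin\bigcup\cQ$. For random $H$ these events are independent, so their joint
probability is at most $\lambda^{(1-2\xi)(n-Ck\ell)}$, and we may take $\delta=\xi/(Ck)$.

If our collection has at least $\ell/\log(4/3)$ blocks, let $\cQ$ be the union of
$\lceil\ell/\log(4/3)\rceil$ of them. Otherwise $|\cK|\le5\ell$. The family $\cI$ of sets
outside $\cK$ is an antichain of live sets. For $S\in\cK$ let $\cI_S^\uparrow$ and
$\cI_S^\downarrow$ consist of the members of $\cI$ above and below $S$. Given $U$ closed
in $\cK$, call $\cI_S^\uparrow$ \emph{active} if $S\in U$, and $\cI_S^\downarrow$ active
if $S\notin U$. Let $J(U)$ be the union of the active families. In a closed extension of
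$U$ the status of each member of $J(U)$ is forced, and the rest of $\cI$ is free. So for
every $\cI'\sub\cI$,
\begin{equation}\label{betasum}
\beta(\cK\cup\cI')=2^{-|\cK|}\sum_U2^{-|J(U)\cap\cI'|}.
\end{equation}

Choose $L$ with $(1+2^{-\xi L})^5\le2^\xi$. Build $\cI'$ by going through the $2|\cK|$
families $\cI_S^\uparrow,\cI_S^\downarrow$ and taking $L$ new members from each, or all
its remaining members if there are fewer. Call a family \emph{large} if it is not
contained in the final $\cI'$; each large family has contributed $L$ members of its own.
As $\cI$ is an antichain, if one of $\cI_S^\uparrow,\cI_S^\downarrow$ is large then the
other is empty.

Obtain $U^*$ from $U$ by removing all $S$ with $\cI_S^\uparrow$ large and adding all $S$
with $\cI_S^\downarrow$ large. The former $S$ form a down-set of live sets and the latter
an up-set, so $U^*$ is closed in $\cK$. Also $J(U^*)\sub J(U)\cap\cI'$, and
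$j=|U\triangle U^*|$ is the number of large families active for $U$. Hence
\[
|J(U)\cap\cI'|\ge\max\{Lj,|J(U^*)|\}\ge\xi Lj+(1-\xi)|J(U^*)|.
\]
Group the terms of (\ref{betasum}) by $U^*$ and use Jensen's inequality:
\[
\beta(\cK\cup\cI')\le(1+2^{-\xi L})^{|\cK|}\,2^{-|\cK|}\sum_{U^*}2^{-(1-\xi)|J(U^*)|}
\le\lambda^{-\xi}\beta(\Delta)^{1-\xi}.
\]
So $\cQ=\cK\cup\cI'$ will do.
\end{proof}

\section{Nearly unate}\label{Snear}

Lemma~\ref{stab} below is in substance the stability step of \cite{BDLMZ}; for $k=3$ see
\cite{IK3}. We include a proof of the form we need. It rests on two published results,
the first being the container theorem of \cite{BMS,ST} in the form of
\cite[Corollary~3.6]{ST}.

\begin{thm}\label{containers}
For all $a\ge2$ and $\xi>0$ there is $C$ with the following property. Take an $a$-uniform
hypergraph with $v$ vertices and average degree $d>0$, and let $0<\tau<1/C$. Suppose that,
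for $2\le j\le a$, any $j$ vertices lie in at most $d\tau^{j-1}/C$ edges. Then there are
at most $2^{Cv\tau\log(1/\tau)}$ sets of vertices, each spanning at most a fraction $\xi$
of the edges, such that every independent set lies in one of them.
\end{thm}

\begin{thm}[\cite{BDLMZ}]\label{turan}
For each $k\ge2$ there is $\theta>\log3$ with the following property. Take a $k$-graph on
$v$ vertices in which $e_2$ edges are each \emph{pointed} at one of their vertices and the
other $e_1$ edges are not pointed. Suppose there is no $(k+1)$-set $W$ with distinct
$a,b,c\in W$ such that $W-a$, $W-b$, $W-c$ are edges and $W-a$ is pointed at $c$. Then
$e_1+\theta e_2\le(1+o(1))\binom vk$ as $v\to\infty$.
\end{thm}

Call two $(k-1)$-sets \emph{adjacent} if their union has size $k$. We use the following
fact twice.
\begin{enumerate}
\item[(E)] If the $(k-1)$-subsets of an $n$-set are split into two classes, the smaller
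of size $s$, then $\Omega(sn)$ adjacent pairs have a member in each class.
\end{enumerate}
Indeed, two random disjoint $(k-1)$-sets lie in different classes with probability
$\Omega(s/n^{k-1})$. Exchanging their elements one at a time, in random order, joins them
by $k-1$ steps, each of which is a uniformly random adjacent pair.

\begin{lemma}\label{stab}
For each $\delta>0$, all but $2^{D-\Omega(n^k)}$ $k$-SAT functions have a flip defined by
a formula with at most $\delta n^k$ non-plain clauses.
\end{lemma}

\begin{proof}
As in \cite{IK3}, we count \emph{irredundant} formulae: those in which each clause has a
\emph{witness}, an assignment violating that clause and no other. Fix constants
$1\gg\xi\gg\xi_1\gg\xi_2>0$.

The \emph{colour} of a $k$-set $T$ in a formula is the set of clauses with variable set
$T$. Form a hypergraph whose vertices are the pairs ($k$-set, colour), with one edge for
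each redundant formula on each set of $2k+2$ variables, consisting of the
$a=\binom{2k+2}k$ pairs that describe this formula. Irredundant formulae on $V$ give
independent sets. The average degree has order $n^{k+2}$ and any two vertices lie in
$O(n^{k+1})$ edges, so Theorem~\ref{containers} applies with $\tau=n^{-1/a}$. We obtain
$2^{o(n^k)}$ containers. Each gives a list $\Lambda(T)$ of colours for every $T$, which we
may assume nonempty, and at most $\xi_2n^{2k+2}$ sets of $2k+2$ variables carry a redundant
selection from these lists.

Fix a container, and call a clause \emph{available} if it belongs to a listed colour. Call
a $(k+1)$-set $W$ \emph{bad} if
\begin{enumerate}
\item[(i)] two available clauses on one $k$-set $T\sub W$ differ in at least two signs; or
\item[(ii)] a listed colour of some $T\sub W$ has two clauses differing in exactly one
sign; or
\item[(iii)] for some distinct $a,b,c\in W$ there are available clauses on $W-a$, $W-b$
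and $T=W-c$, the first two having opposite signs at $c$.
\end{enumerate}
At most $\xi_1n^{k+1}$ sets are bad. Otherwise a positive fraction (depending on $\xi_1$)
of the $(k+1)$-tuples carry one and the same bad pattern of lists. By $k+1$ applications
of the Cauchy--Schwarz inequality, a positive fraction of the $(2k+2)$-sets then consist
of $k+1$ pairs $\{x,x'\}$ all of whose transversals carry this pattern. We check that such
a set carries a redundant selection, contradicting the choice of $\xi_2$.

Take one of the clauses on $T$ named in (i), (ii) or (iii), together with its copies on
the sets $T-x+x'$, $x\in T$. A witness for the first clause must give $x$ and $x'$
opposite values for every $x\in T$. In case (i) it therefore violates the copy of the
second clause that uses $x'$ exactly where the signs differ. In case (ii), if the signs
differ at $x$, it violates one of the two clauses of the given colour on $T-x+x'$. In case
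(iii), suitable copies of the clauses on $W-a$ and $W-b$ have all their literals false
apart from those on $c$, so one of them is violated. In each case the clauses used can be
obtained by selecting one colour for each $k$-set, and the selection is redundant.

Let $p_1$ be the fraction of $k$-sets with exactly one available clause. Let $p_2$ be the
fraction with exactly two, differing in one sign, and regard such a set as pointed at the
variable concerned. The configuration forbidden in Theorem~\ref{turan} occurs only on bad
sets. Averaging that theorem over subsets of $V$ of a large constant size (depending on
$\xi$) gives $p_1+\theta p_2\le1+O(\xi)$. A $k$-subset of a set that is not bad has at
most two available clauses and no colour containing both. Hence
\[
\textstyle\sum_T\log|\Lambda(T)|\le(p_1+p_2\log3+O(\xi))D.
\]
Containers for which the left side is at most $(1-\xi)D$ account for $2^{D-\Omega(n^k)}$
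formulae.

In any other container $p_2=O(\xi)$ and $p_1=1-O(\xi)$. So all but $O(\xi n^{k+1})$ sets
$W$ are not bad and have exactly one available clause on each $k$-subset. By (iii), these
clauses agree in sign wherever they meet. For each $x$, split the $(k-1)$-sets
$S\sub V-x$ by the sign of $x$ in the available clause on $S+x$, arbitrarily if there is
not exactly one such clause. By (E), the sizes of the smaller classes sum to $O(\xi n^k)$.
So after a flip only $O(\xi n^k)\le\delta n^k$ available clauses are non-plain.
\end{proof}

A \emph{presentation} of $X$ is a pair $(H,N)$, where $H=H(X)$ and $N$ is an
inclusion-minimal set of non-plain clauses that defines $X$ together with the clauses
$(T,\emptyset)$, $T\in H$. For $x\in V$ put
\[
F_x^-=\{S:(S,\{x\})\in N\},\qquad F_x^+=\{S\sub V-x:S+x\in H\}.
\]
A $k$-set is \emph{mixed} for a pair of $(k-1)$-graphs if it contains an edge of each.

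\begin{cor}\label{typical}
For each $\zeta>0$, all but $2^{D-\Omega(n^k)}$ $k$-SAT functions have a flip with a
presentation such that
\begin{enumerate}
\item[\rm(a)] $|N|\le\zeta n^k$, and $|F_x^+|\ge|F_x^-|$ for all $x$;
\item[\rm(b)] every set of size $\zeta n$ contains an edge of $H$;
\item[\rm(c)] if all the mixed sets for some pair of $(k-1)$-graphs lie in $H$, then they
number at most $\zeta n^k$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose the flip and presentation to minimize $|N|$. Flipping $x$ changes the number of
non-plain clauses by $|F_x^+|-|F_x^-|$, so this quantity is nonnegative. By
Lemma~\ref{stab} we may assume $|N|\le\delta n^k$ with $\delta\ll\zeta$. There are then
$2^{n+\varphi(\delta)n^k}$ choices for the flip and $N$. At most
$2^{n+D-\binom{\zeta n}k}$ $k$-graphs violate (b), and at most
$2^{2n^{k-1}+D-\zeta n^k}$ violate (c).
\end{proof}

\section{Sparse presentations}\label{Ssparse}

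A set $N$ of non-plain clauses, or a presentation $(H,N)$, is \emph{$\eps$-sparse} if
\begin{enumerate}
\item[(S1)] for all disjoint $P,B_0$ with $|P|+|B_0|<k$, at most
$\eps n^{k-|P|-|B_0|}$ clauses $(P,B)\in N$ have $B\supseteq B_0$; and
\item[(S2)] $|F_x^-|\le\eps n^{k-1}$ for every $x$.
\end{enumerate}

\begin{lemma}\label{S1}
If $(H,N)$ is a presentation and every set of size $\zeta n$ contains an edge of $H$, then
{\rm(S1)} holds with $\eps=2\zeta$.
\end{lemma}

\begin{proof}
Take one of the clauses counted in (S1), if there is any. By the minimality of $N$, some
$A$ violates it, satisfies the rest of $N$, and contains no edge of $H$. So $|A|<\zeta n$,
$P\sub A$ and $A\cap B_0=\emptyset$. For every other clause $(P,B)$ being counted,
$B\sm B_0$ meets $A$.
\end{proof}

A \emph{test} for $N$ is a family of $k$-sets
\[
\{T\}\cup\{T-t+x:x\in B\},
\]
where $(P,B)\in N$, $P\sub T\sub V\sm B$ and $t\in T$. A $k$-graph \emph{fails} the test
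if it omits $T$ and includes all the other members, and it \emph{passes} $N$ if it fails
no test for $N$. If $(H,N)$ is a presentation, then $H$ passes $N$. For if $T\notin H$,
some solution contains $T$; this solution also contains some $x\in B$, and so
$T-t+x\notin H$.

Let $\nu(N)$ be the largest number of pairwise disjoint tests. We count the possible $N$
by means of the cover given by a largest such collection. Matchings are used in a
similar spirit in the enumeration of $K_r$-free graphs \cite{BMSW}.

\begin{lemma}\label{fewN}
For every $s\ge0$ there are at most $2^{\varphi(\eps)s}$ $\eps$-sparse sets $N$ with
$\nu(N)\le s$, and each has $|N|\le\varphi(\eps)s$. Moreover there is $c_1=c_1(k)>0$ such
that, if $k\ge3$ and $\nu(N)\le c_1n^2$, then $|B|=1$ for all $(P,B)\in N$.
\end{lemma}

\begin{proof}
Let $\cT$ be the union of $\nu(N)$ disjoint tests. Then $|\cT|\le(k+1)s$ and $\cT$ meets
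every test. Fix a small $\gamma=\gamma(k)>0$, and call a set $R$ with $0\le|R|\le k-1$
\emph{heavy} if it lies in at least $\gamma n^{k-|R|}$ members of $\cT$. Then
\begin{equation}\label{heavy}
\sum_{R\text{ heavy}}n^{k-|R|}\le2^k|\cT|/\gamma=O(s).
\end{equation}
We claim that every $(P,B)\in N$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $P$ is heavy.
\item[(ii)] $P\ne\emptyset$, and for every $p\in P$ there is $x\in B$ with $P-p+x$ heavy.
\item[(iii)] $P=\emptyset$, and $\{x\}$ is heavy for some $x\in B$.
\end{enumerate}
If $p\in P$, use the $\binom{n-k}{|B|}$ tests for $(P,B)$ with $t=p$. Each meets $\cT$, so
one of the sets $P$ and $P-p+x$ ($x\in B$) lies in at least $\binom{n-k}{|B|}/(k+1)$
members of $\cT$. If $P=\emptyset$, take one test for each $k$-set $T\sub V\sm B$. For a
given $x$, a member of $\cT$ arises as $T-t+x$ from at most $n$ sets $T$. So either
$\emptyset$ or some $\{x\}$, $x\in B$, is heavy. This proves the claim.

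If $k\ge3$, a clause with $|B|\ge2$ thus yields a heavy set of size at most $k-2$, whence
$|\cT|\ge\gamma n^2$. This gives the last assertion of the lemma.

Each heavy $R$ can play the role of the heavy set in (i)--(iii) for $O(n^{k-|R|})$
clauses. So, by (\ref{heavy}), the heavy sets confine $N$ to a set of $O(s)$ clauses. By
(S1), applied with $B_0=\emptyset$ in (i) and with $B_0=\{x\}$ in (ii) and (iii), only
$O(\eps s)$ of these belong to $N$, apart from those of type (ii) with $|B|=1$.

To count the latter, let $\mathcal P_x\sub F_x^-$ consist of the $P$ for which
$(P,\{x\})$ is of type (ii). Every $(k-2)$-subset of a member of $\mathcal P_x$ becomes a
heavy set when $x$ is added. If $\mathcal P_x\ne\emptyset$, then by the Kruskal--Katona
theorem and (S2) the number of these subsets is at least a constant (depending on $k$)
times
\[
|\mathcal P_x|^{(k-2)/(k-1)}\ge\frac{|\mathcal P_x|}{\eps^{1/(k-1)}n}.
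\]
Summing over $x$ and using (\ref{heavy}) gives
$\sum_x|\mathcal P_x|=O(\eps^{1/(k-1)}s)$. Hence $|N|=O(\eps^{1/(k-1)}s)$.

There are $O(s/n)$ heavy sets, so they can be chosen in $2^{O(s\log n/n)}$ ways. After
that there are $2^{\varphi(\eps)s}$ choices for $N$.
\end{proof}

\begin{cor}\label{peierls}
There is $c_0=c_0(k)>0$ such that, for small $\eps$ and all $s\ge0$, there are
$O(2^{D-c_0s})$ pairs $(H,N)$ such that $N$ is $\eps$-sparse, $\nu(N)\ge s$ and $H$
passes $N$.
\end{cor}

\begin{proof}
At most $(1-2^{-k-1})^{\nu(N)}2^D$ $k$-graphs pass $N$. Sum over the values of $\nu(N)$,
using Lemma~\ref{fewN}.
\end{proof}

It remains to secure (S2). As in \cite{IK3,BDLMZ}, the point is that a variable which
occurs often with both signs leaves few choices for the clauses containing it.

\begin{lemma}\label{pairs}
For each $\eps>0$ there are $c,\zeta>0$ for which at most $2^{\binom n{k-1}-cn^{k-1}}$
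pairs $(F^-,F^+)$ of $(k-1)$-graphs on $V$ satisfy $|F^-|,|F^+|\ge\eps n^{k-1}$ and have
at most $\zeta n^k$ mixed sets.
\end{lemma}

\begin{proof}
Choose $L=\lceil\zeta^{-1/2}\rceil$ independent random vertices. Let $U^-$ consist of the
$(k-1)$-sets $S$ such that $R+v\in F^-$ for some $(k-2)$-set $R\sub S$ and some chosen
$v$, and let $U^+$ consist of the other $(k-1)$-sets. With $d(R)$ the degree of $R$ in
$F^-$,
\[
\mathbb E|F^-\sm U^-|\le\sum_Rd(R)(1-d(R)/n)^L\le n^{k-1}/L.
\]
If $S\in F^+\cap U^-$, then for some chosen $v$ either $v\in S$ or $S+v$ is mixed. So
$\mathbb E|F^+\sm U^+|=O(L\zeta n^{k-1})$. Fix a choice for which both differences have
size $O(\sqrt\zeta\,n^{k-1})$. The family $U^-$ is determined by the chosen vertices and
the edges of $F^-$ through them, so there are $2^{o(n^{k-1})}$ possibilities for it.

For small $\zeta$ both $U^-$ and $U^+$ have at least $\eps n^{k-1}/2$ members. By (E) they
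are joined by at least $c'n^k$ adjacent pairs, where $c'=c'(\eps)>0$. A uniformly random
$(k-1)$-graph includes both members of a quarter of these pairs on average. But
$F=(F^-\cap U^-)\cup(F^+\cap U^+)$ includes both members of at most
$k^2\zeta n^k\le c'n^k/8$ of them. A $(k-1)$-set lies in at most $kn$ pairs, so the
bounded differences inequality leaves at most $2^{\binom n{k-1}-2cn^{k-1}}$ possibilities
for $F$, where $c=c(\eps)>0$. Given $U^-$ and $F$, there are $2^{\varphi(\zeta)n^{k-1}}$
possibilities for $(F^-,F^+)$. Now take $\zeta$ small.
\end{proof}

\begin{lemma}\label{getsparse}
Let $k\ge3$ and let $\eps>0$ be small. All but $2^{D-\Omega(n^{k-1})}$ $k$-SAT functions
have a flip with an $\eps$-sparse presentation in which every set of size $\eps n$
contains an edge of $H$.
\end{lemma}

\begin{proof}
Take $c$ from Lemma~\ref{pairs}, let $\zeta$ be small in terms of $\eps$ and $c$, and
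consider a presentation as in Corollary~\ref{typical}. By Lemma~\ref{S1}, (S1) holds with
$2\zeta$. So we need only count the functions for which
$Y=\{x:|F_x^-|>\eps n^{k-1}\}$ is nonempty. By (a), $y=|Y|\le\zeta n/\eps$.

The clauses of $N$ inside $V\sm Y$ form a $2\eps$-sparse set on $V\sm Y$, and $H[V\sm Y]$
passes this set. By Corollary~\ref{peierls} with $s=0$, there are $O(2^{\binom{n-y}k})$
choices for these two objects.

Let $x\in Y$. A solution containing a member of $F_x^-$ contains $x$, and hence no member
of $F_x^+$. So all mixed sets for $(F_x^-,F_x^+)$ lie in $H$. By (a) and (c),
Lemma~\ref{pairs} applies to this pair. By (S1), only $O(\zeta n^{k-1})$ other clauses of
$N$ involve $x$, and these can be chosen in $2^{\varphi(\zeta)n^{k-1}}$ ways.

These choices determine $(H,N)$, and
$\binom{n-y}k+y\binom n{k-1}=D+O(y^2n^{k-2})$. Allowing for the flip and for $Y$, the
number of functions is at most $\sum_{y\ge1}2^nn^y2^{D-cyn^{k-1}/2}$.
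\end{proof}

\section{Proof of Theorem \ref{main}}\label{Smain}

We may assume $\eta<1$. The following tail bound serves for all $k\ge2$.

\begin{lemma}\label{tail}
For each $\eta\in(0,1)$ there are $\eps,\delta>0$ such that, for
$2^{-\delta n}\le\lambda\le3/4$, at most $\lambda^{(1-\eta)n}2^D$ Horn functions have both
an $\eps$-sparse presentation and a core with $\beta\le\lambda$.
\end{lemma}

\begin{proof}
Put $s=2n\log(1/\lambda)/c_0$. By Corollary~\ref{peierls}, presentations with $\nu(N)>s$
account for $O(\lambda^{2n}2^D)$ functions.

In a presentation of a Horn function every clause of $N$ has $|B|=1$, since all sets of
size at most $k-2$ are solutions. The defects are the sets $P$ occurring in $N$. For a
live defect $S$, the set $\Delta(S)$ is the least superset of $S$ satisfying $N$. So the
core is determined by $N$ and the choice of the dead defects. By Lemma~\ref{fewN},
presentations with $\nu(N)\le s$ give at most $2^{\varphi(\eps)s}\le\lambda^{-\eta n/3}$
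cores, if $\eps$ is small. Apply Lemma~\ref{trim}, with $\eta/3$, to each of them.
\end{proof}

\noindent\emph{The case $k\ge3$.}
Let $\eps$ and then $\delta$ be small, and in particular small enough for Lemma~\ref{tail}
with $\eta/2$. Call $X$ \emph{good} if it has an $\eps$-sparse presentation with
$\nu(N)\le c_1n^2$ in which every set of size $\eps n$ contains an edge of $H$. Good
functions are Horn, by Lemma~\ref{fewN}. By Lemma~\ref{getsparse} and
Corollary~\ref{peierls}, all but $2^{D-\Omega(n^2)}$ functions have a good flip.

Let $\mu(X)$ be the number of $Z$ for which $X\triangle Z$ is Horn and has a core with
$\beta>\lambda$. This number is invariant under flips and at most $2^n$, and
Lemma~\ref{count} gives
\[
\sum_X\mu(X)=2^{n+D}\sum_{\beta(\Delta)>\lambda}w(\Delta).
\]
By Lemma~\ref{tail}, at most $\lambda^{(1-\eta/2)n}2^D$ good functions have $\mu=0$.

Suppose $X$ is good and $\mu(X)\ge2$. Then for some $Z\ne\emptyset$ the flip
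$X\triangle Z$ is Horn, with a core $\Delta$ satisfying $\beta(\Delta)>\lambda$. As
$Z\in X$, we have $|Z|<\eps n$. By (\ref{blocks}), $\cK=\cK(\Delta)$ has at most
$5\delta n$ members. Every defect $S$ of $\Delta$ meets $\bigcup\cK$. Indeed, dead sets
belong to $\cK$; and if $x\in\Delta(S)\sm S$ and $p\in S$, then one of $S$ and $S-p+x$
belongs to $\cK$, while $S-p\ne\emptyset$.

Put $W=V\sm(Z\cup\bigcup\cK)$, so that $|W|\ge n/2$. Every $(k-1)$-set $S\sub W$ is a
solution of $X\triangle Z$, so $Z\cup S\in X$. Fixing $x\in Z$, we get $S+x\notin H(X)$
for all such $S$. This leaves at most $n2^n2^{D-\binom{n/2}{k-1}}$ possibilities for
$H(X)$, and Lemma~\ref{fewN} leaves $2^{\varphi(\eps)n^2}$ for $N$. So only
$2^{D-\Omega(n^2)}$ good functions have $\mu\ge2$.

Altogether,
\[
\Bigl|G_k(n)-\sum_X\mu(X)\Bigr|\le2^{n+D}\bigl(\lambda^{(1-\eta/2)n}+2^{-\Omega(n^2)}\bigr).
\]
The constant in $\Omega(n^2)$ does not depend on $\delta$, so the theorem follows when
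$\delta$ is small.\qed

\medskip\noindent\emph{The case $k=2$.}
Now $X$ is Horn exactly when $\emptyset\in X$. The argument just used to bound $\mu$
fails, so we single out flips in another way.

Let $X\ne\emptyset$. For a literal $u$, let $\Gamma(u)$ be the set of literals $v$ such
that no solution satisfies both $u$ and $v$, and put $d(u)=|\Gamma(u)|$. A solution is
\emph{central} if $d(u)\le d(\bar u)$ for every literal $u$ that it satisfies. Two
literals are \emph{equivalent} if they agree on $X$. This groups the nonconstant variables
into classes, and we call a class \emph{tied} if $d(x)=d(\bar x)$ for its members $x$. (A
constant variable has $d(x)\ne d(\bar x)$.)

If there are $a$ tied classes, then there are exactly $2^a$ central solutions. To see
this, take any of the $2^a$ assignments that respect equivalence and satisfy only literals
with $d(u)\le d(\bar u)$. If it is not a solution, it satisfies some $u$ and some
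$v\in\Gamma(u)$. Then $\Gamma(\bar v)\sub\Gamma(u)$ and $\Gamma(\bar u)\sub\Gamma(v)$, so
\[
d(u)\ge d(\bar v)\ge d(v)\ge d(\bar u)\ge d(u).
\]
Hence $\bar u\in\Gamma(u)=\Gamma(\bar v)$. So $u$ and $\bar v$ are equivalent, a
contradiction.

For Horn $X$, put $\omega(X)=2^{-a}$ if $\emptyset$ is central and $\omega(X)=0$
otherwise. Define $w(\Delta)=2^{-D}\sum\omega(X)$, the sum being over Horn functions with
core $\Delta$. Counting pairs consisting of a function and a central solution gives the
exact formula
\begin{equation}\label{exact}
G_2(n)-1=2^n\sum_{X\ni\emptyset}\omega(X)=2^{n+D}\sum_\Delta w(\Delta).
\end{equation}

We next make $w(\Delta)$ explicit. Identify variables with 1-sets, and let $h(e)$ be $1$,
$\frac12$ or $0$ according as $e$ is positive, zero or negative. For live $x$,
\[
e(x):=d(x)-d(\bar x)=|\{y\text{ live}:xy\in H\}|+|\Delta(x)|-|\{y\text{ live}:x\in\Delta(y)\}|,
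\]
and $\omega(X)$ is the product of the $h(e(x))$, with one $x$ from each class. For
$x\in M$, the value $e(x)$ is determined by $H[M]$ and the neighbourhoods in $M$ of the
vertices outside $M$. When there are $q$ such vertices, put
\[
E_\Delta(q)=2^{-\binom m2-mq}\sum_{H_0}\ \sum_{U_1,\ldots,U_q}\ \prod_xh(e(x)).
\]
Here $H_0=H[M]$ runs over the admissible graphs on $M$, the neighbourhoods $U_i$ run over
the closed subsets of $M$, and $x$ runs over representatives of the classes in $M$. The
quantity $1-h(e(x))$ vanishes when $x$ lies in more than $m$ of the $U_i$. On expanding the
product, $E_\Delta(q)$ therefore becomes $\alpha(\Delta)\beta(\Delta)^q$ plus a finite
linear combination of terms $\binom qi b^{q-i}$ with $0<b\le\frac12$.

A variable outside $M$ contributes a factor $\frac12$ to $\omega(X)$ if $X$ does not depend
on it, and a factor $1$ otherwise. The product of these factors is
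$\sum_J(-\frac12)^{|J|}$, summed over sets $J$ of variables on which $X$ does not depend.
So
\begin{equation}\label{w2}
w(\Delta)=\sum_{j=0}^{n-m}(-1)^j\binom{n-m}j2^{\binom j2-jn}E_\Delta(n-m-j).
\end{equation}

\begin{lemma}\label{central}
Let $k=2$ and $\eps>0$. With $2^{D-\Omega(n^2)}$ exceptions, every function in which
$\emptyset$ is central has $d(\bar x)\le\eps n$ for all $x$, and has an edge of $H$ in
every set of size $\eps n$.
\end{lemma}

\begin{proof}
We may assume that some flip $X_0=X\triangle Z$ is as in Corollary~\ref{typical}, with
$\zeta$ small. Work first in $X_0$, whose solutions have size less than $\zeta n$. Given
$x$, let $F$ and $F'$ be the sets of positive literals in $\Gamma(x)$ and $\Gamma(\bar x)$.
No solution meets both, so by (c) one of them has size at most $2\sqrt\zeta\,n$. The
corresponding literal $u\in\{x,\bar x\}$ is then satisfied by some solution $A$, and
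$\bar y\in\Gamma(u)$ only if $y\in A$. So $\min\{d(x),d(\bar x)\}\le3\sqrt\zeta\,n$.

This minimum is unchanged by flips, and in $X$ it equals $d(\bar x)$. Finally, $Z\in X_0$
gives $|Z|<\zeta n$, and $H(X)$ agrees with $H(X_0)$ outside $Z$.
\end{proof}

By Lemma~\ref{S1}, and since $|F_x^-|\le d(\bar x)$, the non-exceptional functions in
Lemma~\ref{central} have $2\eps$-sparse presentations. As $0\le\omega\le1$,
Lemma~\ref{tail} gives
\begin{equation}\label{tail2}
\sum_{\beta(\Delta)\le\lambda}w(\Delta)\le\lambda^{(1-\eta/2)n}+2^{-\Omega(n^2)}.
\end{equation}
Together with (\ref{exact}), this proves Theorem~\ref{main} for $k=2$.\qed

\begin{proof}[Proof of Corollary \ref{explicit}]
(b) A core whose only defect is dead has $m=k-1$, $\alpha=1$ and $\beta=\frac12$. If the
only defect $S$ is live, then $M=\Delta(S)$, $\alpha=2^{-\binom mk}$ and
$\beta=\frac12+2^{-\binom m{k-1}}$. It remains to show that $\beta\le\sigma_k$ whenever
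there are two defects $S,S'$; we can then take $\lambda=\sigma_k$.

A closed family cannot omit $S$ if $S$ is dead. Otherwise fix $x\in\Delta(S)\sm S$; a
closed family that omits $S$ omits all $k$ of the $(k-1)$-subsets of $S+x$. Define $x'$
likewise. Split the random families according to which of $S,S'$ they include. If both
defects are live and $S+x=S'+x'$, we get $\beta\le\frac14+2^{-k}$. In all other cases we
get $\beta\le\frac14+2\cdot2^{-k-1}+2^{1-2k}$.

(a) A core with $\beta>\frac12$ has no dead variable, no two equivalent variables and no
chain of three. Two disjoint comparable pairs give $\beta=\frac9{16}$, and any further
comparability brings this down to at most $\frac12$. Apart from this core and the trivial
one, the comparability graph is therefore a star with $b$ leaves, and
$\beta=\frac12+2^{-b-1}$. Here $\alpha=2^{-b}$ if the leaves imply the centre, and
$\alpha=2^{-\binom{b+1}2}$ if the centre implies the leaves; for $b=1$ the two types
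coincide. Two disjoint pairs have $\alpha=\frac14\cdot\frac6{16}=\frac3{32}$. So on a given
support of size $2$, $3$ or $4$ the values of $\alpha$ sum, respectively, to
\[
2\cdot\tfrac12=1,\qquad3\bigl(\tfrac14+\tfrac18\bigr)=\tfrac98,\qquad
4\bigl(\tfrac18+\tfrac1{64}\bigr)+12\cdot\tfrac3{32}=\tfrac{27}{16}.
\]
Apply Theorem~\ref{main} with $\lambda=\frac{33}{64}$ and $\eta$ small, using (\ref{w2}).
\end{proof}

\section{Proof of Theorem \ref{far}}\label{Sfar}

Here $k=2$. Call a core a \emph{$g$-matching} if it consists of $g$ implications
$z_i\Rightarrow x_i$ on disjoint pairs of variables. There are $n!/(g!(n-2g)!)$ such
cores. A graph is admissible for one of them if and only if it has no edge $z_ix_i$, has
one of three patterns between each pair and each remaining vertex, and has one of six
patterns between any two pairs. For a random graph this has probability
\[
p_g=2^{-g}(3/4)^{g(n-2g)}(3/8)^{\binom g2}.
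\]
Put $a_g=p_g\,n!/(g!(n-2g)!)$. Since $\kappa$ is invariant under flips, the counting behind
(\ref{exact}) reduces the theorem to
\begin{equation}\label{goal}
2^{-D}\sum\{\omega(X):\emptyset\in X,\ \kappa(X)\ge t\}=(1\pm2^{-\Omega(n)})a_t .
\end{equation}
Note that, for $g\le n/4$,
\begin{equation}\label{ratio}
a_{g+1}/a_g=(3/4)^n2^{\pm O(g+\log n)}.
\end{equation}

For the lower bound, take a $t$-matching and a uniformly random admissible graph. With
probability $1-2^{-\Omega(n)}$, every variable has more than $t+2$ neighbours outside the
support. Then $\omega(X)=1$. Moreover, after fewer than $t$ deletions there remain a pair
$z\Rightarrow x$ and a neighbour $y$ of $x$ outside the support. In the projection,
$\{z,x\}$ and $\{y\}$ are solutions while $\{z\}$ and $\{x,y\}$ are not, so the projection
is not unate. Thus $\kappa(X)\ge t$.

For the upper bound, fix small $\eps,\delta_1>0$, and then take $\delta$ much smaller. As
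$a_t\ge2^{-O(\delta n^2)}$, we may discard the exceptions in Lemma~\ref{central} and, by
(\ref{tail2}), all cores with $\beta\le2^{-\delta_1n}$. Let $X$ be a remaining function
with $\omega(X)>0$ and $\kappa(X)\ge t$, and let $\Delta$ be its core.

Partition the live variables into as few chains $C$ of $\preceq$ as possible, and put
$\tau=\sum(|C|-1)$. By Dilworth's theorem, deleting some $\tau$ live variables leaves an
antichain. The projection of $X$ onto this antichain and the dead variables is closed
under taking subsets. So $\tau\ge t$.

Form disjoint \emph{parts} as follows. Each dead variable is a part, and so is each chain
that has at least three elements or consists of two equivalent variables. Among the other
chains, take a maximal collection of disjoint pairs of chains such that the two chains in
each pair are joined by a comparability, and make each such pair a part. Let $R$ be the
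union of the parts and $r=|R|$. On $V\sm R$ the preorder consists of some number $g$ of
disjoint implications, together with isolated points, and $r\ge\tau-g\ge t-g$.

There is an absolute constant $c>0$ such that every part $R'$ satisfies
\[
\beta(R')\le(3/4)^{\tau(R')}2^{-c|R'|},
\]
where $\tau(R')$ is the contribution of $R'$ to $\tau$. For a chain of size $l\ge3$ this
follows from $\beta(R')\le(l+1)2^{-l}$. The other parts have at most four elements and
satisfy $\beta(R')<(3/4)^{\tau(R')}$. Writing $f=\max\{t-g,0\}\le r$, we conclude that
$\beta(R)\le(3/4)^f2^{-cr}$. Also $\beta(\Delta)\le(3/4)^g2^{-cr}$, so $g$ and $r$ are
$O(\delta_1n)$.

Given $g$ and $r$, the core is determined by the $g$ implications, the set $R$, its dead
variables, and the sets $\Delta(x)$ and $\{y\text{ live}:x\in\Delta(y)\}$ for live
$x\in R$. These last sets have size at most $\eps n$, by Lemma~\ref{central}. So there are
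at most $2^{\varphi(\eps)rn}n!/(g!(n-2g)!)$ cores. For each of them, consider the edges
inside $V\sm R$ and the edges from $R$ to the $n-2g-r$ isolated points. These show that a
random graph is admissible with probability at most
\[
p_g(4/3)^{gr}\beta(R)^{n-2g-r}.
\]
The contribution of $(g,r)$ to the left side of (\ref{goal}) is thus at most
\[
a_g(3/4)^{fn}\,2^{-(c-\varphi(\eps)-O(\delta_1))rn}.
\]
By (\ref{ratio}), $a_g(3/4)^{fn}\le a_t2^{O(\delta_1rn)}$ if $g\le t$, and
$a_g\le a_t2^{-(g-t)n/3}$ if $g\ge t$. Since $r=0$ forces $g\ge t$, the pairs
$(g,r)\ne(t,0)$ contribute $2^{-\Omega(n)}a_t$ in total. The pair $(t,0)$ contributes at
most $a_t$. This proves (\ref{goal}).\qed

\section{Questions}\label{Squest}

For $k\ge3$, cores describe all but a $2^{-\Theta(n^2)}$ fraction of the functions, and no
more. Indeed, at least $2^{D-\binom n2}$ $k$-SAT functions are closed under taking subsets
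and omit a given $(k-2)$-set, and no flip of such a function is Horn in our sense.

\begin{question}
For $k\ge3$, can the series in Theorem~\ref{main} be extended so that its relative error
is $2^{-\Omega(n^k)}$?
\end{question}

We have not tried to optimize the constant $\delta$ in Theorem~\ref{far}, and we do not
know where its formula stops being valid.

\begin{question}
For fixed $x\in(0,1)$, what is the asymptotic value of the logarithm of the number of
2-SAT functions with $\kappa\ge xn$?
\end{question}

\end{document}
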